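\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\square$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\title{Vassiliev invariants of bounded depth\\ do not distinguish knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every rational Vassiliev invariant comes from a finite-dimensional metric Lie
superalgebra, if the ground ring is allowed to have nilpotent elements. We
call the order of nilpotence that is needed the depth of the invariant.
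Quantum invariants have depth zero. For each $m$ we construct a non-invertible
prime knot that agrees with its inverse on all invariants of depth less than
$m$, with no bound on their order or on the dimension of the superalgebra.
These invariants therefore also fail to distinguish prime, unoriented knots.
The same examples show that rational Vassiliev invariants can distinguish all
knots only if there are nonzero odd-legged Jacobi diagrams with arbitrarily
many loops. In the other direction, a metabelian group of order $2500$ does
detect invertibility.
\end{abstract}

Two conjectures about Vassiliev invariants have been open for thirty years.
In this paper all Vassiliev invariants are rational, all knots have framing
zero, and $-K$ is the inverse of the oriented knot $K$.

\begin{conjecture}\label{csep}
Any two distinct prime, unoriented knots are separated by Vassiliev
invariants.
\end{conjecture}

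\begin{conjecture}\label{codd}
Every Jacobi diagram with an odd number of legs is zero modulo the AS and IHX
relations. Equivalently, no Vassiliev invariant separates a knot from its
inverse.
\end{conjecture}

Conjecture~\ref{codd} was proved for connected diagrams with three loops by
Moskovich and Ohtsuki \cite{MO}, and recently for four loops by Kuperberg
\cite{K4}. Much earlier, Kuperberg \cite{K} showed that
Conjecture~\ref{codd} contradicts Conjecture~\ref{csep}. He also showed that
the quantum invariants of simple Lie algebras fail to separate some prime,
unoriented knots. Conjecture~\ref{csep} would thus be false if every Vassiliev
invariant came from such an algebra, as Bar-Natan had proposed \cite{BN}.
Vogel \cite{Vogel} removed this threat by finding weight systems that do not
come even from simple Lie superalgebras.

Bar-Natan's proposal does become true if Lie algebras are allowed to vary in
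infinitesimal families. Let $R$ be a supercommutative $\Q$-algebra with
nilradical $N$. A {\em metric Lie superalgebra} over $R$ is a Lie superalgebra
$\g$, free of finite rank over $R$, with an even, supersymmetric, invariant,
perfect bilinear form. It has a weight system $W_\g$ with values in the
symmetric algebra $S(\g)$. Let $Z_n$ be the degree $n$ part of the Kontsevich
integral. We say that a Vassiliev invariant has {\em depth} at most $m$ if it
is a polynomial in invariants of the form
$$K \mapsto \lambda(W_\g(Z_n(K))),$$
where $\lambda:S(\g)\to\Q$ is $\Q$-linear and $N^{m+1}=0$. The data $R$, $\g$,
$n$ and $\lambda$ are otherwise arbitrary. The coefficients of quantum
invariants have depth $0$, and first-order deformations of Lie superalgebras,
obstructed or not, give invariants of depth at most $1$. Every Vassiliev
invariant, Vogel's included, has finite depth (Lemma~\ref{lall}).

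Our main result extends Kuperberg's conclusion to every stage of this
filtration.

\begin{theorem}\label{thdepth}
For each $m\ge1$ there is a non-invertible prime knot $K_m$ such that all
Vassiliev invariants of depth less than $m$ agree on $K_m$ and $-K_m$. There
are also two prime knots, distinct as unoriented knots, on which all of these
invariants agree.
\end{theorem}

The knots $K_m$ are explicit. They also show that an asymptotic form of
Conjecture~\ref{codd} is already enough to refute Conjecture~\ref{csep}.

\begin{theorem}\label{thloops}
Either there are nonzero connected Jacobi diagrams with an odd number of legs
and arbitrarily many loops, or $K_m$ and $-K_m$ have the same Vassiliev
invariants of all orders when $m$ is large. In the second case
Conjecture~\ref{csep} is false.
\end{theorem}

\begin{corollary}
Conjecture~\ref{csep} is incompatible with any uniform bound on the depth of
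Vassiliev invariants, and with any uniform bound on the number of loops of
connected counterexamples to Conjecture~\ref{codd}.
\end{corollary}

We do not know whether either bound exists, so we do not settle
Conjecture~\ref{csep} or Conjecture~\ref{codd}.

Kuperberg's argument uses satellites with one companion, which carry the odd
part of an invariant along linearly. We use two companions. The satellite
operation given by the Borromean rings {\em multiplies} the odd parts of its
companions, while Milnor's triple linking number guarantees that it preserves
non-invertibility. We therefore never need odd diagrams to vanish. It is
enough that they be nilpotent.

The last section concerns finite groups. It is stated in \cite{K} that
homomorphisms to metabelian groups cannot detect invertibility. That statement
needs a correction.

\begin{theorem}\label{thmeta}
There is a knot $K$, a metabelian group $G$ of order $2500$, and an element
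$\tau\in G$ with the following property. The knot group has $3125$
homomorphisms to $G$ that send the meridian to $\tau$, and $625$ that send it
to $\tau^{-1}$.
\end{theorem}

\section{Satellite operations}

Let $L=L_0\cup L_1\cup\dots\cup L_r$ be an oriented link in which
$L_1,\dots,L_r$ bound disjoint disks. Given oriented knots $J_1,\dots,J_r$,
we tie the strands of $L_0$ that cross the $i$th disk into $J_i$, with framing
zero and in the direction of the positive normal of the disk. Call the
resulting knot $s_L(J_1,\dots,J_r)$. Its exterior is the exterior of $L$ with
the exterior of each $J_i$ glued in, exchanging meridian and longitude
\cite{Budney}. Reversing $L_0$ inverts this knot, and reversing $L_i$ for
$i\ge1$ has the same effect as inverting $J_i$.

When $L$ is the Borromean rings, we write $b(K,J)$ for $s_L(K,J)$. Realize the
rings as three ellipses in the coordinate planes. A half turn about a
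coordinate axis preserves each ring and reverses exactly two of them. Hence
\begin{equation}\label{esym}
b(-K,J)=b(K,-J)=-b(K,J).
\end{equation}

\begin{lemma}\label{lborr}
If $K$ and $J$ are non-invertible and $K\ne\pm J$, then $b(K,J)$ is prime and
non-invertible.
\end{lemma}

\begin{proof}
The exterior $E$ of the Borromean rings is hyperbolic, and $K$ and $J$ are
non-trivial. So the two gluing tori $T_1$ and $T_2$ are incompressible, and
$E$ is the piece of the JSJ decomposition of the exterior of $b(K,J)$ that
contains the boundary. For a composite knot that piece is Seifert fibered
\cite{Budney}. Thus $b(K,J)$ is prime.

Suppose that an orientation-preserving homeomorphism $\phi$ of $S^3$ inverts
$b(K,J)$. By uniqueness of the JSJ decomposition we may assume that
$\phi(E)=E$. The linking numbers of $L$ vanish, so the longitude of $L_i$
spans the kernel of $H_1(T_i)\to H_1(E)$. The meridian of $L_i$ spans the
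kernel of the map to the homology of the companion exterior. Hence $\phi$
respects both slopes. It therefore induces an orientation-preserving symmetry
of $(S^3,L)$, and also equivalences between the companions as unoriented knots.

Since $K\ne\pm J$, the map $\phi$ preserves each $T_i$. It acts on $H_1(T_i)$
by $\pm1$, and the sign $-1$ would invert a companion. So the induced symmetry
of $L$ preserves each component, reverses $L_0$, and reverses neither $L_1$
nor $L_2$. This is impossible, because the triple linking number of $L$ is
$\pm1$ and changes sign when one component is reversed \cite{Milnor}.
\end{proof}

Let $K_1$ be the pretzel knot $P(3,5,7)$, which is non-invertible by Trotter's
theorem \cite{Trotter}. Let $J$ be the non-invertible hyperbolic knot $8_{17}$
\cite{Hartley}. Define
$$K_{m+1}=b(K_m,J).$$
We have $K_m\ne\pm J$ for every $m$, since $K_1$ has genus $1$, $J$ has genus
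$3$, and the later $K_m$ are not hyperbolic. By Lemma~\ref{lborr}, every $K_m$
is prime and non-invertible.

To pass to unoriented knots we use a result of \cite[\S1]{K}: there is a
two-component link $M$ such that, for every non-invertible knot $K$, the knots
$s_M(K)$ and $s_M(-K)$ are prime and distinct as unoriented knots. The second
pair in Theorem~\ref{thdepth} will be $s_M(\pm K_m)$.

\section{Vassiliev invariants}

Let $\B$ be the space of Jacobi diagrams with unlabelled legs, and with at
least one leg on each component, modulo AS and IHX and completed by degree.
Call a diagram {\em odd} if it has an odd number of legs. Averaging over the
orders in which the legs can be attached to an oriented line gives an
isomorphism $\chi$ from $\B$ to the space of diagrams on the line \cite{BN}.
We write $Z(K)\in\B$ for $\chi^{-1}$ of the framed Kontsevich integral of $K$,
viewed as a long knot. We use four standard facts \cite{BN,CDM,LM}.
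\begin{enumerate}
\item The Vassiliev invariants are the linear functions of finitely many of
the terms $Z_n(K)$.
\item $Z(K)$ is the exponential, under disjoint union, of its connected part.
\item $Z(-K)$ is $Z(K)$ with the sign of each odd diagram changed. So the odd
part of $Z(K)$ is $Z^-(K)=\frac12(Z(K)-Z(-K))$.
\item With an even associator, the integral of a parallel of a long knot is
obtained from the integral of the knot by lifting the legs to the parallel
strands in all ways, with a sign for each leg on a reversed strand.
\end{enumerate}

Let $D_1,\dots,D_r$ be diagrams. Take another diagram $X$, possibly with
struts, and mark $r$ disjoint sets of its legs, the $i$th set having as many
elements as $D_i$ has legs. Sum over all ways to join the legs of each $D_i$
bijectively to the $i$th set. If every component of every term still has a
leg, we call the sum a {\em gluing} of $D_1,\dots,D_r$. It depends linearly on
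the class of each $D_i$ in $\B$.

\begin{lemma}\label{lmulti}
For each link $L$ as in Section~1 there is a continuous multilinear map
$F_L:\B^r\to\B$ such that
$$Z(s_L(J_1,\dots,J_r))=F_L(Z(J_1),\dots,Z(J_r)).$$
For diagrams $D_i$, the value $F_L(D_1,\dots,D_r)$ is a series of gluings of
$D_1,\dots,D_r$.
\end{lemma}

\begin{proof}
The long knot $s_L(J_1,\dots,J_r)$ is a composition of fixed tangles with
parallels of the long knots $J_i$. Apply the Kontsevich integral to this
composition. In the place of the integral of the $i$th parallel, put the lift
of $\chi(D_i)$ described in fact~4. Then apply $\chi^{-1}$. This defines $F_L$
and proves the formula.

The map $\chi$ sums over all orderings of the legs of $D_i$, so it remains
only to examine $\chi^{-1}$. By the STU relation, a diagram with $n$ legs on
the line equals its symmetrization plus a combination of diagrams in which two
of the legs have been joined at a new vertex. The formula can be chosen to
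depend only on $n$. By induction on $n$, the map $\chi^{-1}$ acts by attaching
to the legs a fixed linear combination of forests. These forests become part
of $X$.
\end{proof}

Let $I_m\subseteq\B$ be the closed span of all gluings of $m$ connected odd
diagrams. Every odd diagram has an odd component, so it lies in $I_1$. A
gluing of gluings is a sum of gluings of the innermost diagrams. Thus
\begin{equation}\label{eideal}
F_L(I_{m_1},\dots,I_{m_r})\subseteq I_{m_1+\dots+m_r}.
\end{equation}

\begin{lemma}\label{lamp}
Both $Z(K_m)-Z(-K_m)$ and $Z(s_M(K_m))-Z(s_M(-K_m))$ lie in $I_m$.
\end{lemma}

\begin{proof}
Let $F$ be the bilinear map of the Borromean rings. By Lemma~\ref{lmulti} and
equation~\eqref{esym},
\begin{align*}
4F(Z^-(K),Z^-(J))
 &=\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,
     Z(b(\epsilon K,\epsilon' J))\\
 &=2Z(b(K,J))-2Z(-b(K,J)).
\end{align*}
In other words,
$$Z^-(b(K,J))=F(Z^-(K),Z^-(J)).$$
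No even part of either companion appears on the right. Now \eqref{eideal}
gives $Z^-(K_m)\in I_m$ by induction. The second difference is
$2F_M(Z^-(K_m))$, so it lies in $I_m$ too.
\end{proof}

We can now prove Theorem~\ref{thloops}. In a gluing of connected diagrams,
either all terms are connected or none is. So the connected part of
$Z^-(K_m)$ is a series of connected gluings of $m$ connected odd diagrams. A
connected odd diagram with at most four loops is zero \cite{K4}. Therefore the
connected part of $Z^-(K_m)$ consists of odd diagrams with at least $5m$
loops. If all such diagrams vanish, then the connected part of $Z(K_m)$ is
even, and $Z(K_m)=Z(-K_m)$ by facts~2 and~3. Lemma~\ref{lmulti} then gives
$Z(s_M(K_m))=Z(s_M(-K_m))$. By fact~3 the inverses of these two knots also have
the same integral, so Conjecture~\ref{csep} fails.

\section{Lie superalgebra invariants}

Let $\g$ be a metric Lie superalgebra over $R$. The weight $W_\g(D)\in S(\g)$
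of a diagram $D$ is defined by placing the form
$f(a,b,c)=\langle[a,b],c\rangle$ at each trivalent vertex, placing the Casimir
tensor on each edge, and contracting, with the usual rule of signs
\cite{BN,Vaintrob}. We first justify the claim that depth is always finite.
The argument is the standard link between graphs and invariant theory, as in
\cite{Kontsevich}, and is not new.

\begin{lemma}\label{lall}
A Vassiliev invariant of order $n$ has depth at most $2n$.
\end{lemma}

\begin{proof}
Give $V=\Q^{3n}$ its standard form. Let $R_0$ be the ring of polynomial
functions of an alternating trilinear form $f$ on $V$. Let $R$ be its quotient
by the Jacobi identity and by all monomials of degree greater than $2n$. Then
$\g=V\otimes R$ is a metric Lie algebra and $N^{2n+1}=0$.

A diagram of degree at most $n$ has at most $2n$ trivalent vertices and at
most $3n$ edges. By the two fundamental theorems of invariant theory, the
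$O(V)$-invariants of $R_0\otimes S(V)$ in the corresponding bidegrees are
exactly the diagrams modulo AS, with closed components allowed. By complete
reducibility, the invariants in the Jacobi ideal are spanned by contractions
that involve the Jacobi tensor, that is, by IHX relators. So $W_\g$ is
injective on $\B$ in degrees up to $n$, and every linear function of $Z_j(K)$
with $j\le n$ factors through it.
\end{proof}

The other ingredient of Theorem~\ref{thdepth} is that odd diagrams vanish over
a field. For simple Lie algebras this is the familiar argument with the
Chevalley involution, which is used in \cite{K}. We need it for all metric Lie
superalgebras, since these are the base points of our deformations. The first
reduction below is modelled on the theory of double extensions of Medina and
Revoy \cite{MR}.

\begin{lemma}\label{lfield}
If $\g$ is a metric Lie superalgebra over an algebraically closed field of
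characteristic $0$, then $W_\g(D)=0$ for every connected odd diagram $D$.
\end{lemma}

\begin{proof}
A diagram is zero if two of its legs meet at a vertex, and by \cite{K4} an odd
one is zero if it has at most four loops. So we may assume that $D$ is a
connected trivalent graph $\Gamma$ with $\ell\ge5$ loops, with legs attached
along its edges. The graph $\Gamma$ has $2\ell-2$ vertices and $3\ell-3$
edges.

Let $\dd$ be any graded space of skew-adjoint derivations of $\g$, and let $x$
be an even element of $\dd\otimes A$, where $A$ is a Grassmann algebra. Define
$P(x)\in A$ by contracting along $\Gamma$, letting each leg act on its edge by
$x$. Then $P$ is a polynomial of odd degree on the superspace $\dd$. When
$\dd$ consists of the inner derivations, $P$ determines $W_\g(D)$. We prove
that $P=0$ for all pairs $(\g,\dd)$, by induction on $\dim\g$.

\medskip\noindent{\em Isotropic ideals.}
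Suppose that $I\ne0$ is a $\dd$-stable ideal with $I\subseteq I^\perp$. Then
$I^\perp$ is also a $\dd$-stable ideal, and $[I,I^\perp]=0$ by invariance.
Choose a splitting of superspaces $\g=U_{-1}\oplus U_0\oplus U_1$ with
$U_1=I$ and $U_0\oplus U_1=I^\perp$, such that the form pairs $U_i$ only with
$U_{-i}$. Expand $P(x)$ by assigning a degree $-1$, $0$ or $1$ to each
half-edge of $\Gamma$.

Since $x$ does not lower degree, in a nonzero term the two degrees on any edge
have sum at least $0$. If one degree at a vertex is $1$, then the other two
must be $-1$. So the three degrees at any vertex have sum at most $0$, with
equality only for $(0,0,0)$. Adding over the graph, every half-edge has degree
$0$. Hence $P$ equals the corresponding polynomial for $I^\perp/I$, which is
zero by induction.

\medskip\noindent{\em Orthogonal sums.}
If there is no such ideal, then every $\dd$-stable ideal $I$ has
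$I\cap I^\perp=0$, so that $\g=I\oplus I^\perp$. Since $\Gamma$ is connected,
$P$ is additive under such sums. Also $P=0$ if $\g$ is abelian. We may thus
assume that $\g$ is not abelian and has no proper nonzero $\dd$-stable ideal.
By the theorem of Kac and Cheng on differentiably simple Lie superalgebras
\cite{Kac,Cheng},
$$\g=\s\otimes\Lambda(n),\qquad
\Der\g=(\Der\s)\otimes\Lambda(n)+1\otimes\Der\Lambda(n),$$
where $\s$ is simple and $\Lambda(n)$ is the exterior algebra on $n\ge0$
generators.

\medskip\noindent{\em A degree count.}
Suppose that $\g$ has a $\Z$-grading, and that there are integers $\delta>0$
and $n$ with the following properties. The form vanishes on pairs of total
degree greater than $\delta$, and its part of degree $\delta$ is
nondegenerate. Every derivation is a sum of terms of degree at least $0$ and a
combination of $n$ fixed odd derivations $\partial_i$ of degree $-1$.

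Then $f$ vanishes in total degree greater than $\delta$, and all terms of the
Casimir tensor have degree at least $\delta$. The coefficient of $\partial_i$
in $x$ is an odd element of $A$, so each $\partial_i$ is used at most once in
a nonzero term of $P(x)$. The total degree of the half-edges in such a term is
therefore at least $\delta(3\ell-3)-n$ and at most $\delta(2\ell-2)$. Since
$\ell\ge5$, we conclude that
\begin{equation}\label{ecount}
P=0\quad\mbox{if}\quad 4\delta>n.
\end{equation}

This applies to $\g=\s\otimes\Lambda(n)$ when $n\ge1$, with the grading of
$\Lambda(n)$ and with $\delta=n$. Indeed, let $\g^{j}$ be the part of degree
at least $j$. Invariance and $\s=[\s,\s]$ imply that $\g^j$ is orthogonal to
$\g^{n+1-j}$. These two spaces have complementary dimensions, so each is the
full annihilator of the other. Hence the part of the form of degree $n$ is
nondegenerate. By \eqref{ecount}, only the case of a simple $\g$ remains.

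\medskip\noindent{\em Simple superalgebras.}
We use Kac's classification and his description of derivations \cite{Kac}. An
invariant form on a simple Lie superalgebra is unique up to a scalar.

The series $P(n)$ and $Q(n)$ have no even metric, because their odd parts have
no invariant symplectic form. The odd part of $P(n)$ is not self-dual, and that
of $Q(n)$ is an adjoint module. The algebras $W(n)$ with $n\ge3$, and $S(n)$
and $\tilde S(n)$ with $n\ge4$, have no metric either. For the diagonal torus,
the weight $-\epsilon_1$ has multiplicity $1$, while $\epsilon_1$ has
multiplicity $n-1$ in $W(n)$ and $n-2$ in the other two.

The algebra $H(n)$ with $n\ge5$ is spanned by the monomials of $\Lambda(n)$ of
degrees $1$ to $n-1$, under the Poisson bracket modulo constants. It is graded
by monomial degree minus $2$. Its invariant form is the Berezin integral of
the product, which is even only when $n$ is even. Its derivations of negative
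degree are the $n$ partial derivatives and their linear combinations. So the
degree count applies with $n\ge6$ and $\delta=n-4$, and \eqref{ecount} gives
$P=0$.

Finally let $\g$ be a simple Lie algebra or a basic classical Lie
superalgebra. We may take $\dd=\Der\g$. This is $\g$ itself, except that it is
$\mathfrak{pgl}(n|n)$ for $\mathfrak{psl}(n|n)$ with $n\ge3$, and
$\mathfrak{sl}(2)\ltimes\g$ for $\mathfrak{psl}(2|2)$. In each case all
derivations are skew-adjoint, so $P$ is an invariant polynomial on $\dd$.
Moreover $\dd$ is the sum of an even Cartan subalgebra $\h$ and of root spaces
for nonzero roots $\alpha$. The Chevalley automorphism, which for
$\mathfrak{psl}(n|n)$ is minus the supertranspose, is an isometry of $\g$ that
acts as $-1$ on $\h$. Since $P$ has odd degree, it vanishes on $\h$.

If $P\ne0$, let $P_j$ be its nonzero part of lowest degree $j\ge1$ in the
coordinates $u_\alpha$ dual to a basis of root vectors. In degree $j-1$,
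invariance under a root vector says that
$\alpha(h)\,\partial P_j/\partial u_\alpha=0$, where $h$ is the component of
$x$ in $\h$. So $P_j=0$, a contradiction.
\end{proof}

To prove Theorem~\ref{thdepth}, let $\g$ be a metric Lie superalgebra over
$R$, fix a homogeneous basis, and let $D$ be a connected odd diagram. Weight
systems commute with change of ground ring. By Lemma~\ref{lfield}, the
coefficients of $W_\g(D)$ are killed by every homomorphism from $R$ to an
algebraically closed field. They therefore lie in $N$. The weight of a gluing
of $D_1,\dots,D_m$ is an $R$-multilinear contraction of the symmetric tensors
$W_\g(D_i)$. Consequently, in each degree,
$$W_\g(I_m)\subseteq N^m\,S(\g).$$
If $N^m=0$, then $W_\g$ annihilates both differences in Lemma~\ref{lamp}. This
completes the proof of Theorem~\ref{thdepth}.

We can bound the dimension instead of restricting the ring.

\begin{corollary}
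For each $d$ there is an $m$ such that $W_\g(Z(K_m))=W_\g(Z(-K_m))$ for every
metric Lie superalgebra $\g$ of rank at most $d$ over every supercommutative
$\Q$-algebra.
\end{corollary}

Indeed, once a basis is chosen, every metric Lie superalgebra of a given even
and odd rank is obtained by base change from a universal one. The universal
ground ring is finitely generated, so its nilradical is nilpotent.

\section{Finite group invariants}

The reason given in \cite{K} for dismissing metabelian groups is the symmetry
$\Delta_K(t)=\Delta_K(t^{-1})$ of the Alexander polynomial. But the metabelian
quotient of a knot group is determined by the Alexander module, which need not
be isomorphic to its conjugate. That asymmetry is known from the ideal class
invariants of Fox and Smythe \cite{FS,Hillman}. The point of
Theorem~\ref{thmeta} is that it can survive in a small finite quotient.

Consider the integer matrices
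$$T=\begin{pmatrix}2&1&0\\0&2&5\\0&0&2\end{pmatrix},\qquad
V=\begin{pmatrix}0&1\\T^\top&0\end{pmatrix},$$
where the blocks of $V$ are $3\times3$. Since $\det(1-T)=-1$, the matrix
$V-V^\top$ is unimodular. So $V$ is a Seifert matrix of some knot $K$. Let
$\pi$ be its group. With a suitable orientation of $K$, the Alexander module
$\pi'/\pi''$ has as relations the rows of
$$tV-V^\top=\begin{pmatrix}0&t-T\\ tT^\top-1&0\end{pmatrix}.$$

Let $Q=\Z[y]/(25,5y,y^2)$. This is a local ring of order $125$, and its
maximal ideal $\mathfrak m=(5,y)$ has order $25$. The unit $\tau=2+y$ has
order $20$. Set $G=Q\rtimes\langle\tau\rangle$. Any homomorphism $\pi\to G$
takes $\pi'$ into $Q$. It thus kills $\pi''$, and with it the longitude. Those
that send the meridian to $\tau^{\pm1}$ correspond to the vectors in $Q^6$
annihilated by $tV-V^\top$ at $t=\tau^{\pm1}$.

At $t=\tau$, the block $tT^\top-1$ is invertible, since it is triangular with
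diagonal $3$ modulo $\mathfrak m$. The other block gives the equations
$$yu_1=u_2,\qquad yu_2=5u_3,\qquad yu_3=0.$$
Here $u_1$ is arbitrary, $u_2$ is determined, and $u_3$ is any element of
$\mathfrak m$. There are $125\cdot25=3125$ solutions.

At $t=\tau^{-1}$, the block $t-T$ is invertible, since it is triangular with
diagonal $1$ modulo $\mathfrak m$. The other block gives the equations
$$yu_1=0,\qquad yu_2=u_1,\qquad yu_3=5u_2.$$
The last one holds exactly when $u_2$ and $u_3$ both lie in $\mathfrak m$, and
then $u_1=0$. There are $25\cdot25=625$ solutions. This proves
Theorem~\ref{thmeta}.

\end{document}
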